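\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pdc}[1]{\hat{#1}}
\newcommand{\rot}{\operatorname{rot}}

\title{Schnyder woods on orientable surfaces via potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Gon\c{c}alves, Knauer and L\'ev\^eque characterized the orientations
  that come from Schnyder labelings of a map on an orientable surface,
  partitioned them into distributive lattices, and deduced that every
  toroidal triangulation has a Schnyder wood. We give short proofs of
  these results. The first two are derived from one lemma on
  potentials. For the third, we draw the dual map on a flat torus and
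  give each edge a length that records how much it turns. No cycle has
  negative length, and the distances, read modulo three, yield a
  Schnyder wood.
\end{abstract}

\section{Introduction}

Schnyder~\cite{Sch89} showed that the inner edges of a planar
triangulation can be oriented and colored so that the following rule
holds at each inner vertex. Colors are always elements of $\Z_3$.

\begin{definition}[Schnyder property]
  A vertex has the \emph{Schnyder property} if it has exactly three
  outgoing edges $e_0,e_1,e_2$, colored $0,1,2$ and in counterclockwise
  order, and its incoming edges of color $k$ lie in the
  counterclockwise sector from $e_{k+1}$ to $e_{k-1}$.
\end{definition}

A \emph{map} is a finite graph embedded in a closed oriented surface so
that each face is an open disk. A \emph{toroidal triangulation} is a map
$G$ on the torus, with triangular faces, whose lift $G^\infty$ to the
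plane is a simple graph. Thus $G$ may have loops and multiple edges, but
it has no contractible loop and no two homotopic edges. A \emph{Schnyder
wood} of $G$ orients and colors the edges so that all the vertices have
the Schnyder property.

Gon\c{c}alves, Knauer and L\'ev\^eque~\cite{GKL} extended Schnyder woods
to maps of any genus by means of angle labelings. Generalizing planar
results from~\cite{FO01,Fel04}, they characterized the orientations
induced by these labelings and arranged them into distributive lattices.
From the characterization they derived the existence of Schnyder woods
in toroidal triangulations. We reprove all three results in full
generality.

Existence is the hardest of the three, and it has several proofs.
Gon\c{c}alves and L\'ev\^eque~\cite{GL14} first obtained it by contracting
edges. For simple triangulations they also gave a reduction to
Schnyder's planar theorem, based on a result of Fijav\v{z} on
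non-homotopic cycles. The proof in~\cite{GKL} takes an orientation with
all outdegrees three, whose existence is a separate result. It improves
this orientation by an extremal argument on ``middle cycles'', and then
applies a linearity lemma and the characterization. More recently,
Castelli Aleardi, Fusy, Ko and Puscasu~\cite{CFKP} gave linear-time
constructions for simple triangulations, based on canonical orderings.

Our proof is a single shortest-path computation. It needs no induction
on the triangulation, no initial orientation and no planar Schnyder
wood, and it handles loops and multiple edges with no extra work. Its
tools are classical. Shortest paths in the dual are a standard way to
construct flows, in the plane~\cite{Has81,MN95} and on
surfaces~\cite{CEN12}. Rotation numbers of curves on surfaces were
studied by Reinhart~\cite{Rei60}, and the one fact we need about them
follows from Hopf's secant argument~\cite{Hop35}. A link between turning
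and height functions is familiar from the dimer model~\cite{KPW00}. What
appears to be new is the choice of lengths, and the
identity~\eqref{eq:key} that controls all the cycles at once.

Section~\ref{sec:def} recalls the definitions. In Section~\ref{sec:char}
we prove the characterization. The idea of integrating label changes
along dual walks is that of~\cite{GKL}; we condense it into one lemma
that holds over both $\Z_3$ and $\Z$. In Section~\ref{sec:stru} the same
lemma identifies the homology classes of orientations, and Propp's
height functions~\cite{Pro93} give the lattices. Section~\ref{sec:torus}
contains the existence proof, which is independent of
Sections~\ref{sec:char} and~\ref{sec:stru}.

\section{Schnyder labelings and orientations}
\label{sec:def}

All the notions in this section are from~\cite{GKL}. Until
Section~\ref{sec:torus}, $G$ is an arbitrary map of genus $g$.

\subsection{Angle labelings}

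\begin{definition}[Schnyder labeling]
  A \emph{Schnyder labeling} of $G$ assigns a color to each angle so
  that the four angles around any edge read, clockwise, either
  $k,k,k,k$ or $k-1,k,k,k+1$ for some $k$.
\end{definition}

An edge has \emph{type 1} if it shows the second pattern with the two
labels $k$ at the same extremity. A vertex or a face has \emph{type 1}
if its labels form three non-empty intervals, colored $0,1,2$ in
counterclockwise order. A labeling is 1-{\sc edge}, 1-{\sc vertex} or
1-{\sc face} if all the edges, vertices or faces, respectively, have
type 1.

\subsection{The primal-dual completion}

Superimposing $G$ and its dual $G^*$ gives a map $\pdc G$. It has
\emph{primal-vertices}, \emph{dual-vertices}, and an \emph{edge-vertex}
of degree four wherever an edge crosses its dual. Each edge of $\pdc G$
has exactly one end at an edge-vertex, and the faces of $\pdc G$ are the
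angles of $G$.

A Schnyder labeling induces an orientation of $\pdc G$: an edge points
to its edge-vertex if and only if the labels on its two sides differ.
The orientations so obtained are the \emph{Schnyder orientations}. In a
\emph{$\mathrm{mod}_3$-orientation} of $\pdc G$, the outdegree $d^+(v)$
is $1$ modulo $3$ at edge-vertices and $0$ modulo $3$ at all other
vertices.

Let $C$ be a cycle of $G$ with a direction of traversal, and let
$\pdc C$ be its subdivision in $\pdc G$. For an orientation $D$ of
$\pdc G$, let $\gamma_D(C)$ be the number of edges directed out of
$\pdc C$ on its right, minus the number directed out of it on its left.
We fix cycles $B_1,\dots,B_{2g}$ of $G$ that form a basis for the
integer homology of the surface. The \emph{type} of $D$ is
$(\gamma_D(B_1),\dots,\gamma_D(B_{2g}))$.

\section{Characterization of Schnyder orientations}
\label{sec:char}

\subsection{Potentials}

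Consider a map with a reference orientation. A \emph{flow} is a function
$x$ from its edges to $\Z$ or to $\Z_3$. A \emph{potential} of $x$ is a
function $p$ on the faces, with values in the same group, such that
\[
  p(\text{face left of } e)-p(\text{face right of } e)=x(e)
  \qquad\text{for every edge } e.
\]
In other words $x=\sum_f p(f)\,\partial f$, where $\partial f$ is the
counterclockwise boundary of $f$. Two potentials of $x$ differ by a
constant. An integer flow is \emph{$0$-homologous} if it has an integer
potential.

In $\pdc G$, the reference orientation directs each edge to its
edge-vertex. Let $x(v)$ be the sum of $x$ over the edges incident to
$v$. For a cycle $C$ of $G$, let $r_x(C)$ be the net flow leaving
$\pdc C$ on its right. So an edge $e$ on that side counts $x(e)$ if it
meets $\pdc C$ at a primal-vertex, and $-x(e)$ if it meets $\pdc C$ at
an edge-vertex. Define $l_x(C)$ in the same way on the left.

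\begin{lemma}
  \label{lem:potential}
  A flow $x$ on $\pdc G$, over $\Z$ or $\Z_3$, has a potential if and
  only if $x(v)=0$ for all $v$ and $r_x(B_i)-l_x(B_i)=0$ for all $i$.
\end{lemma}

\begin{proof}
  For a walk $W$ in the dual of $\pdc G$, let $\delta(W)$ be the net
  flow crossing $W$ from left to right. A potential is a function that
  increases by $\delta(W)$ along each walk $W$. So one exists if and
  only if $\delta$ vanishes on closed walks.

  The facial walk around $v$ has $\delta=\pm x(v)$. The walk $W_i$ that
  follows $B_i$ closely on its right has $\delta=r_x(B_i)$. As $W_i$ is
  homotopic to $B_i$, every closed walk is an integer combination of
  facial walks and of the $W_i$. Hence a potential exists if and only if
  all the $x(v)$ and all the $r_x(B_i)$ are zero.

  Finally, if all the $x(v)$ are zero, then flow is conserved at each
  vertex of $\pdc B_i$, so $r_x(B_i)+l_x(B_i)=0$. Then
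  $r_x(B_i)-l_x(B_i)=2r_x(B_i)$, which is zero exactly when $r_x(B_i)$
  is.
\end{proof}

\subsection{The characterization}

For an orientation $D$ of $\pdc G$, let $x_D(e)=1$ if $e$ points to its
edge-vertex in $D$, and $x_D(e)=0$ otherwise.

\begin{lemma}
  \label{lem:dictionary}
  Let $D$ be an orientation of $\pdc G$ and $x=x_D$.
  \begin{enumerate}
  \item[(i)] We have $x(v)=4-d^+(v)$ at edge-vertices and $x(v)=d^+(v)$
    elsewhere.
  \item[(ii)] We have $\gamma_D(C)=r_x(C)-l_x(C)$ for every cycle $C$ of
    $G$.
  \item[(iii)] The Schnyder labelings that induce $D$ are the potentials
    of $x$ modulo $3$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Item (i) is immediate. For (ii), each of the $|C|$ edge-vertices of
  $\pdc C$ has one edge $e$ on the right, and $1-x(e)$ indicates whether
  $e$ is outgoing. So $|C|+r_x(C)$ edges leave $\pdc C$ on the right,
  and likewise $|C|+l_x(C)$ on the left.

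  For (iii), a labeling is a potential of $x$ if and only if, clockwise
  around each edge-vertex, it increases by one across incoming edges and
  is constant across outgoing ones. Four increments in $\{0,1\}$ that
  sum to $0$ modulo $3$ include either no $1$ or three of them. These
  are the two patterns allowed in a Schnyder labeling.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.7]{GKL}}]
  \label{th:char}
  The Schnyder orientations of $\pdc G$ are exactly the
  $\mathrm{mod}_3$-orientations $D$ with $\gamma_D(B_i)\equiv 0\pmod 3$
  for $1\le i\le 2g$.
\end{theorem}

\begin{proof}
  Apply Lemma~\ref{lem:potential} to $x_D$ modulo $3$, and translate
  both sides with Lemma~\ref{lem:dictionary}.
\end{proof}

\section{Structure of Schnyder orientations}
\label{sec:stru}

\subsection{Comparing two orientations}

For two orientations $D,D'$ of a map, $D\setminus D'$ is the set of arcs
of $D$ that are reversed in $D'$. We view a set of arcs as a flow with
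values in $\{0,\pm1\}$. The orientations are \emph{homologous} if
$D\setminus D'$ is $0$-homologous. A set of arcs is \emph{partitionable}
if it splits into three parts whose pairwise differences are
$0$-homologous. It is \emph{Eulerian-partitionable} if the parts can be
chosen Eulerian, that is, with equal in- and outdegree at each vertex.

\begin{theorem}[{\cite[Theorem 4.6]{GKL}}]
  \label{th:transform}
  Let $D$ be a Schnyder orientation of $\pdc G$, let $D'$ be any
  orientation of $\pdc G$, and let $T=D\setminus D'$. Then $T$ is
  \begin{enumerate}
  \item[(i)] partitionable if and only if $D'$ is a Schnyder orientation;
  \item[(ii)] Eulerian-partitionable if and only if $D'$ is a Schnyder
    orientation with the outdegrees of $D$;
  \item[(iii)] $0$-homologous if and only if $D'$ is a Schnyder
    orientation with the outdegrees and the type of $D$.
  \end{enumerate}
\end{theorem}

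\begin{proof}
  As a flow, $T=x_D-x_{D'}$. By Lemma~\ref{lem:dictionary}(iii), $D'$ is
  thus a Schnyder orientation if and only if $T$ has a potential modulo
  $3$.

  (i) We argue as in~\cite{GKL}. If $T$ is partitionable into
  $T_0,T_1,T_2$, then $T-3T_0$ has an integer potential, so $T$ has a
  potential modulo $3$. Conversely, given such a potential $q$, let
  $T_k$ consist of the arcs of $T$ with $q=k$ on their right. The
  indicator function of $\{q=k\}$ is an integer potential of
  $T_{k-1}-T_k$.

  (ii) The outdegrees agree if and only if $T$ is Eulerian. At each
  vertex, outdegree minus indegree is the same for the three parts in
  (i). So $T$ is Eulerian if and only if the parts are.

  (iii) By Lemma~\ref{lem:potential} over $\Z$ and
  Lemma~\ref{lem:dictionary}(i) and (ii), $T$ has an integer potential
  if and only if $D$ and $D'$ have equal outdegrees and equal types. In
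  that case $T$ also has a potential modulo $3$.
\end{proof}

\subsection{The distributive lattices}

Fix a face $f_0$ of a map. Write $D\le_{f_0}D'$ if $D\setminus D'$ is a
non-negative integer combination of the $\partial f$ with $f\neq f_0$.
The next proof is Propp's height function argument~\cite{Pro93}, read in
the dual.

\begin{theorem}[{\cite{Pro93}, \cite[Theorems 4.7 and 4.16]{GKL}}]
  \label{th:lattice}
  In any map, the orientations homologous to a given orientation $D_0$
  form a distributive lattice under $\le_{f_0}$. In particular, so do
  the Schnyder orientations of $\pdc G$ that share their outdegrees and
  type with a given one.
\end{theorem}

\begin{proof}
  Use $D_0$ as the reference orientation. For $D$ homologous to $D_0$,
  let $p_D$ be the potential of $D_0\setminus D$ that vanishes at $f_0$.
  Then $D\mapsto p_D$ is a bijection onto the integer functions $p$ with
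  $p(f_0)=0$ and
  \[
    p(\text{right of }e)\le p(\text{left of }e)\le p(\text{right of }e)+1
    \qquad\text{for every edge } e.
  \]
  Since $p_{D'}-p_D$ is a potential of $D\setminus D'$, we have
  $D\le_{f_0}D'$ if and only if $p_D\le p_{D'}$ pointwise. The
  conditions on $p$ are preserved by pointwise minimum and maximum, so
  these functions form a distributive lattice. The last statement
  follows from Theorem~\ref{th:transform}(iii).
\end{proof}

\section{Toroidal triangulations}
\label{sec:torus}

\subsection{Rotation numbers}

We work on the flat torus $\C/\Z[i]$, where directions are defined
globally. The \emph{rotation number} $\rot(P)$ of a closed polygonal
curve $P$ is the sum of its turning angles divided by $2\pi$, left turns
being positive. A simple polygon in the plane has rotation number $1$ if
it is counterclockwise and $-1$ otherwise. We also need the following
classical fact (see~\cite{Hop35,Rei60}).

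\begin{lemma}
  \label{lem:rot}
  A simple non-contractible polygon $P$ on the flat torus has
  $\rot(P)=0$.
\end{lemma}

\begin{proof}
  Lift $P$ to a curve $z:\mathbb R\to\C$ parametrized by arc length.
  Then $z(s+\lambda)=z(s)+u$, where $\lambda$ is the length of $P$ and
  $u\ne0$. As $P$ is simple, $z$ is injective. So for
  $0<\varepsilon\le\lambda$ the closed curve
  \[
    s\longmapsto z(s+\varepsilon)-z(s),\qquad 0\le s\le\lambda,
  \]
  avoids $0$, and its winding number around $0$ does not depend on
  $\varepsilon$. For small $\varepsilon$, it moves in a straight line
  from the direction of each side of $P$ to that of the next, so it
  winds $\rot(P)$ times. For $\varepsilon=\lambda$ it is constant.
\end{proof}

\subsection{Existence of Schnyder woods}

Let $G$ be a toroidal triangulation. Draw its dual $H$ on the flat torus
with polygonal edges. The vertices of $H$ have degree three. After
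rerouting the edges in a small disk around each vertex, we may assume
that they leave it in the directions $1,\omega,\omega^2$, where
$\omega=e^{2\pi i/3}$. Let $H^\infty$ be the lift of $H$ to the plane.

A \emph{dart} $a$ is an edge of $H$ with a direction of traversal, and
$\bar a$ is its reverse. Define $c(a)\in\Z_3$ by saying that $a$ starts
in direction $\omega^{c(a)}$. Let $t(a)$ be the sum of the turning
angles in the interior of $a$, in units of $\pi/3$. Then
$t(\bar a)=-t(a)$. Since $a$ ends in direction $-\omega^{c(\bar a)}$, we
also have $t(a)\equiv 3+2c(\bar a)-2c(a)\pmod 6$. Thus the \emph{length}
\[
  w(a)=\frac{1-t(a)}2
\]
is an integer, possibly negative, and
\begin{equation}
  \label{eq:dart}
  w(a)+w(\bar a)=1,\qquad c(\bar a)\equiv c(a)-1-w(a)\pmod 3 .
\end{equation}
We extend $t$ and $w$ additively to walks.

Let $C$ be a cycle of $H$ or $H^\infty$ with a direction of traversal.
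At each of its vertices, $C$ turns one unit to the left if the third
edge is on its right, and one unit to the right otherwise. If $L(C)$ is
the number of these left turns, then $t(C)+L(C)-(|C|-L(C))=6\rot(C)$.
That is,
\begin{equation}
  \label{eq:key}
  w(C)=L(C)-3\rot(C).
\end{equation}

\begin{lemma}
  \label{lem:nonneg}
  Every closed walk of $H$ has non-negative length.
\end{lemma}

\begin{proof}
  A closed walk decomposes into cycles and walks $a\bar a$, and the
  latter have length $1$. By~\eqref{eq:key}, we only have to consider a
  cycle $C$ with $\rot(C)>0$. By Lemma~\ref{lem:rot} it is contractible.
  So it lifts to a counterclockwise cycle of $H^\infty$, we have
  $\rot(C)=1$, and we must show that $L(C)\ge3$.

  Let $X$ be the finite set of vertices of $H^\infty$ on or inside the
  lifted cycle. An edge with just one end in $X$ is the third edge at a
  left turn, so there are at most $L(C)$ such edges. Their duals form
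  the boundary of a finite non-empty set of triangles of $G^\infty$.
  This boundary is a non-empty finite graph with even degrees, so it
  contains a cycle. As $G^\infty$ is simple, that cycle has at least
  three edges.
\end{proof}

\begin{theorem}[{\cite{GL14}, \cite[Theorem 5.7]{GKL}}]
  \label{th:exist}
  Every toroidal triangulation has an angle labeling that is 1-{\sc
    edge}, 1-{\sc vertex} and 1-{\sc face}, and it has a Schnyder wood.
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:nonneg}, we can define $p(f)\in\Z$ as the least
  length of a walk of $H$ from a fixed vertex to $f$. For a dart $a$
  from $f$ to $f'$, set
  \[
    w'(a)=w(a)+p(f)-p(f'),\qquad c'(a)=c(a)+p(f) \bmod 3 .
  \]
  The relations~\eqref{eq:dart} remain true for $w'$ and $c'$, and $w'$
  agrees with $w$ on closed walks. Moreover $w'\ge0$ by the definition
  of $p$. So on each edge of $H$, one dart has $w'=1$ and the other has
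  $w'=0$. Orient each edge of $G$ so that its head is on the left of the
  dual dart with $w'=1$. In each triangle, label each angle by $c'(a)$,
  where $a$ is the dart that leaves the triangle through the opposite
  side.

  \emph{Faces.} The three darts leaving a triangle have $c'=0,1,2$ in
  counterclockwise order, and hence so do the three angles. Every face
  has type 1.

  \emph{Edges.} Consider an edge oriented from $u$ to $v$. Its dual dart
  $a$ with $w'(a)=1$ goes from the triangle on its left to the triangle
  on its right. Write $c'(a)=k+1$, so that $c'(\bar a)=k-1$
  by~\eqref{eq:dart}. In counterclockwise order, the left triangle has
  labels $k+1$ at its third corner, $k-1$ at $u$, and $k$ at $v$. The
  right triangle has labels $k-1$ at its third corner, $k$ at $v$, and
  $k+1$ at $u$. So the edge has type 1, with the two labels $k$ at its
  head. Give it color $k$.

  \emph{Vertices.} Let $C$ be the counterclockwise boundary of the face
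  of $H^\infty$ around a copy of a vertex $v$. It is a cycle because
  $G^\infty$ has no loop, and $L(C)=\deg(v)$. By~\eqref{eq:key}, the
  indegree of $v$ is $w'(C)=w(C)=\deg(v)-3$, so its outdegree is three.
  Now turn counterclockwise around $v$. By the previous paragraph, the
  label changes from $k+1$ to $k+2$ across an outgoing edge of color
  $k$, and it is $k$ on both sides of an incoming edge of color $k$.
  Hence $v$ has type 1 and has the Schnyder property.
\end{proof}

No face of this wood is bounded by a monochromatic cycle, which is also
required in~\cite{GKL}: the edges of a directed triangle take the three
labels of its angles as their colors.

\subsection{The type of the Schnyder wood}

The proof in~\cite{GKL} produces a wood of type $(0,0)$, which is the
kind used for encoding in~\cite{DGL17}. The same is true here. All the
edges have type 1, so the dual-vertices of $\pdc G$ have only outgoing
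edges and $\gamma$ just counts edges of $G$.

\begin{proposition}
  \label{prop:balanced}
  In the wood constructed above, each non-contractible cycle $B$ of $G$
  has exactly $|B|$ outgoing edges on each side. In particular
  $\gamma(B)=0$.
\end{proposition}

\begin{proof}
  Delete from $H$ the edges dual to $B$. The faces around the vertices
  of $B$ merge into an open annulus. Let $W$ be its boundary walk on the
  left of $B$, directed like $B$. It crosses each half-edge on the left
  of $B$ once, so $w'(W)=w(W)$ counts the outgoing ones.

  Pushing $W$ slightly into the annulus gives a simple non-contractible
  polygon. This polygon turns by $t(a)$ along each dart $a$ of $W$. It
  turns by $2j-1$ at a corner of $W$ from which $j\in\{0,1,2\}$ edges
  were deleted, and these numbers $j$ sum to $|B|$. By
  Lemma~\ref{lem:rot}, $t(W)+2|B|-|W|=0$, that is, $w(W)=|B|$. Reversing
  $B$ gives the other side.
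\end{proof}

\section{Conclusions}

The argument of Section~\ref{sec:torus} is not specific to triangles.
Suppose that the faces of a toroidal map $G$ have degree $d\ge3$ and
that $G^\infty$ has girth $d$. Let the dual edges start along the $d$-th
roots of unity, measure $t$ in units of $\pi/d$, put $w=(d-2-t)/2$, and
let $L(C)$ count the half-edges on the right of $C$. Then
\[
  w(a)+w(\bar a)=d-2,\qquad w(C)=L(C)-d\rot(C),
\]
and Lemma~\ref{lem:nonneg} holds with the same proof. Give weight
$w'(a)$ to the half-edge of $G$ on the right of $a$. The same counts
show that edges have weight $d-2$, vertices have weight $d$, and each
side of a non-contractible cycle $B$ has weight $|B|$. This recovers the
balanced $\frac{d}{d-2}$-orientations of Fusy and
L\'ev\^eque~\cite{FL20}.

The constructions in~\cite{GL14,GKL,CFKP} also force some monochromatic
cycles of different colors to cross. This is not part of
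Theorem~\ref{th:exist}, and we do not claim it for our wood. Since our
existence proof relies on the flat structure of the torus, it does not
settle the conjectures of~\cite{GKL} for genus at least two.

\end{document}
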